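# Anomalous dynamical phase transitions after arbitrarily weak quenches in the antiferromagnetic long-range Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenches inside the ordered phase of long-range ferromagnetic Ising chains produce anomalous singularities in the Loschmidt return rate. For antiferromagnetic interactions, Halimeh *et al.* found none in their simulations and left open whether any occur later. We prove that they do. Let the decay exponent satisfy $3/2<\alpha<2$, which includes the simulated value $\alpha=1.6$. For every sufficiently large $T$, the return rate from the Néel state fails to be analytic at some time $t\in[T,4T]$ and field $0<h\le CT^{-1/(4\alpha-2)}$. The Loschmidt amplitude of every sufficiently long ring has an exact zero in the same region. The time scale $h^{-(4\alpha-2)}$ comes from the interaction of two spin flips, which acts only at second order because its sign alternates.

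## I. Introduction

A dynamical quantum phase transition is a nonanalyticity of the Loschmidt return rate. It arises when Fisher zeros, the complex-time zeros of the return amplitude, reach the real axis [1]. In long-range ferromagnetic Ising chains, such transitions are seen even after weak quenches within the ordered phase [2,3]. They are called *anomalous* and have been linked to the binding of domain walls [4].

Halimeh, Van Damme, Guo, Lang, and Hauke [5] studied the antiferromagnetic (AF) chain at $\alpha=1.6$ and $2$. They saw no anomalous cusps and concluded that long-range interactions do not suffice to produce them. They noted that cusps at much later times could not be excluded.

Later work has classified cusps by transfer-matrix branches and resonances [6,7]. Closest in spirit to our argument, Novotný *et al.* [8] use an approximate construction to explain anomalous transitions by slow dephasing. Fava *et al.* [9] showed that quasiparticle interactions make nonlinear response functions grow with time. None of these works establishes a weak-quench transition in the AF chain.

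Here we prove that such transitions exist for $3/2<\alpha<2$. The AF chain at $\alpha=1.6$ is therefore not an example of a long-range system without them. We use the Kirkwood–Thomas form of the wave function [10], a standard cluster expansion [11], and a local Schrieffer–Wolff transformation [12]. The passage from complex to real times adapts the analytic-disc argument behind the double-cone theorem [13].

Section II introduces the model. Section III states the theorem and derives it from three lemmas, which are proved in the appendices. Sections IV and V discuss experiments and the limits of the result.

## II. Model and its equilibrium physics

On a ring with an even number $N$ of sites, let

$$
H=\sum_{j<l}J(j-l)\sigma^z_j\sigma^z_l-h\sum_j\sigma^x_j-E_{\text{Néel}},\qquad J(r)=\sum_{m\in\mathbb Z}|r+mN|^{-\alpha}. \tag{1}
$$

This is the AF model of Ref. [5], with the Kac-normalized coupling as the unit of energy. We fix $3/2<\alpha<2$ and always take $N$ large last. Constants $c,C>0$ do not depend on $N$, $h$, or $T$. We write $|r|$ for distance on the ring and $\langle r\rangle=1+|r|$.

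Let $|Y\rangle$ be the Néel state $\psi$ with the spins in $Y$ reversed, and let $|\partial Y|$ be its number of domain walls. Its energy under $H_0=H|_{h=0}$ is

$$
E(Y)=\Delta|Y|+\sum_{j<l\in Y}V(j-l),\qquad V(r)=4(-1)^rJ(r).
$$

Here $\Delta=4\eta(\alpha)+O(N^{-\alpha})\in(3,3.3)$, and $\eta$ is the Dirichlet eta function. A single flip is not the lowest excitation, but it is free of the resonances that would obstruct our argument.

**Lemma 1.** *We have $E(Y)\ge\frac34|\partial Y|$. Moreover, there are $0<\delta'<\delta<0.1$ such that, for large $N$, every sum $E=\sum_{i=1}^kE(Y_i)$ with $1\le|Y_i|\le N/2$ has the following properties.*

1. *If $|E-\Delta|\le2\delta$, then $k=1$ and $|Y_1|=1$.*
2. *If $k\ge2$ and $|E-2\Delta|\le2\delta$, then $k=2$ and $|Y_1|=|Y_2|=1$.*
3. *$E$ is at distance at least $\delta'$ from $\Delta\pm\delta$ and $2\Delta\pm\delta$.*

The proof is in Appendix A.

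## III. Quench dynamics

### A. Main result

For complex time $z=t-i\beta$, define

$$
G_N(z,h)=\langle\psi|e^{-izH}|\psi\rangle,\qquad r_N(t,h)=-\frac2N\ln|G_N(t,h)|.
$$

A real point $(t,h)$ is a *transition point* if it has no neighborhood on which $r_N$ converges pointwise to a real-analytic function. Let

$$
R=\{z:\ 3T/2<t<7T/2,\ \ 0<\beta<T/2\}.
$$

**Theorem.** *Let $3/2<\alpha<2$. There are constants $C,K$ such that, for all sufficiently large $T$, the region*

$$
T\le t\le4T,\qquad 0<h\le C\,T^{-1/(4\alpha-2)} \tag{2}
$$

*contains*

*(a) a transition point, and*

*(b) a zero of $G_N$, for every sufficiently large even $N$.*

*(c) For every sufficiently small $h>0$ and $T=Kh^{2-4\alpha}$, the number of zeros of $G_N(\cdot,h)$ in $R$, divided by $N$, has positive lower limit.*

By Eq. (3) below, the points in (a) and (b) have $h\ge cT^{\alpha/2-2}$. In particular, their fields do not shrink to zero as $N\to\infty$.

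### B. Complex times

In the $\sigma^x$ basis, $|Y\rangle$ is the function $\sigma_Y=\prod_{j\in Y}\sigma_j$ on $\{\pm1\}^N$ with the uniform average $\mathbb E$. Thus $\psi=1$. As power series in $h$, write

$$
e^{-izH}\psi=e^{g},\qquad g=\sum_Yg_Y\sigma_Y,\qquad G_N=e^{Nf_N}.
$$

We need a norm that records frequencies. Let $\Sigma_n$ be the set of sums $\sum_iE(Y_i)$ with $\sum_i|Y_i|\le n$, including zero. Let $S_n$ be the union of the closed discs with centers $E\in\Sigma_n$ and radii $\theta(E+n/T)$. Let $\|a\|_n$ be the infimum of the total variations of measures $\nu$ with

$$
a(z)=\int_{S_n}e^{-i\zeta z}\,d\nu(\zeta).
$$

For a series $a=\sum_nh^na_n$, put $\|a\|_x=\sum_nx^n\|a_n\|_n$. This norm is submultiplicative, because $S_n+S_m\subset S_{n+m}$.

**Lemma 2.** *Let $0<\theta\le1/4$, $N\ge T\ge4$, and $x\le x_\theta=c\theta T^{\alpha/2-1}$. With $g_1=(1-e^{-i\Delta z})/\Delta$,*

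$$
\sum_{Y\ni0}e^{3|Y|}\|g_Y\|_x\le Cx,\qquad \|g_{\{0\}}-hg_1\|_x\le\frac{Cx^2}{\theta},\qquad \|\partial_zf_N\|_x\le Cx^2 .
$$

*The constants depend only on $\alpha$.*

The proof is in Appendix B. Since $E\le Cn$ on $\Sigma_n$, we have $|e^{-i\zeta z}|\le e^{Cn}$ on $S_n$ for $|z|\le6T$ in two cases: if $\beta\ge\theta|z|$, or if $\theta=1/T$ and $\beta\ge-1$. Hence $G_N\ne0$ and $|f_N|\le C|h|^2|z|$ on the complex domain

$$
\mathcal Z=\Big\{|z|\le6T,\ \ \beta\ge-1,\ \ |h|\le cT^{\alpha/2-1}\max(\beta/|z|,\,1/T)\Big\}. \tag{3}
$$

The Taylor coefficients of $f_N$ at $z=0$ are energy cumulants per site in a product state. They converge because $J$ is summable. By Vitali's theorem, $f_N$ converges to a holomorphic function $f$ inside $\mathcal Z$.

### C. Two interacting spin flips

From now on $T=Kh^{2-4\alpha}$, $\theta$ is a small constant depending on $\delta$ and $\delta'$, and $x=x_\theta$. Then

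$$
h/x=O(h^{\kappa_0}),\qquad \kappa_0=1-(2\alpha-1)(2-\alpha)>0. \tag{4}
$$

The inequality uses $\alpha>3/2$.

For a formal series $a$, let $a^\flat$ be its Taylor polynomial of degree at most $T$, evaluated at the physical field. Suppose that some such polynomials have majorants at most $e^{CT}$ at radius $x$. Then $\flat$ commutes with their products up to errors $e^{C'T}(h/x)^T=O(e^{-T})$. The same holds for substitution into absolutely convergent power series.

For $n\le2T$, Lemma 1 shows that $S_n$ avoids the boundaries of the windows $|\operatorname{Re}\zeta-k\Delta|<\delta$, $k=0,1,2$. Let $[a]_k$ be the restriction to window $k$. It does not depend on the representing measure, because $a_n$ determines the Cauchy transform of that measure outside $S_n$.

We now use finite-dimensional perturbation theory through order $2T$, with $N>4T$. States with $|Y|>N/2$ do not enter, so we may penalize them to make the ground state $\Omega$ unique. Let $E_0$ be its energy and $P_k$ the spectral projections of the windows. Put $\psi_k=P_k\psi/\langle\Omega|\psi\rangle$. By translation invariance, $\psi_1$ is an eigenvector, with energy $E_0+\varepsilon$.

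Expanding $\ln G_N$ and using Lemma 1(2) gives

$$
N[f_N]_2=\langle\psi_2|e^{-iz(H-E_0)}|\psi_2\rangle-\tfrac12\|\psi_1\|^4e^{-2i\varepsilon z}.
$$

Define

$$
L=H-E_0-2\varepsilon,\qquad b(t)=e^{2i\varepsilon t}[f_N]_2(t),\qquad \xi(t)=(e^{-itL}-1)\psi_2 .
$$

Then

$$
\|\xi(t)\|^2=2N\operatorname{Re}[b(0)-b(t)]. \tag{5}
$$

The vector $\xi$ also has a connected form. We have $\Omega\propto e^{g_*}$, where $g_*$ is the nonconstant part of $[g]_0$. Write $\langle\cdot\rangle$ for averages with weight $\Omega^2$, and put $d=g-[g]_0-\langle g-[g]_0\rangle$. Then

$$
e^{-iz(H-E_0)}\psi/\langle\Omega|\psi\rangle=\Omega\,e^d/\langle e^d\rangle .
$$

Window 1 shows that $[d]_1\propto e^{-i\varepsilon z}$. Window 2 equals $\Omega([d]_2+\frac12[d]_1^2-\frac12\langle[d]_1^2\rangle)$. The quadratic terms therefore cancel in $\xi$:

$$
\xi(t)=\Omega\,(w-\langle w\rangle),\qquad w=e^{2i\varepsilon t}[g]_2(t)-[g]_2(0). \tag{6}
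$$

Also, $-i\varepsilon$ is the logarithmic derivative of $[g_{\{0\}}]_1$. By Lemma 2, $\varepsilon-\Delta$ has majorant $O(x)$ at radius $x$. The truncation rule thus applies to $b$ and $w$ for $|t|\le4T$.

Put $b^\flat(t)=e^{2i\varepsilon^\flat t}[f_N]_2^\flat(t)$ and $k(z)=(\pi T)^{-1/2}e^{-z^2/T}$.

**Lemma 3.** *For every $C_2$ there is $K$ such that, for small $h$ and large $N$,*

$$
\sup_{2T\le t_0\le3T}\Big|\int_{\mathbb R}k(t-t_0)\,b^\flat(t)\,dt\Big|>C_2h^2 .
$$

The proof is in Appendices C and D. Its mechanism is as follows. The quench creates flips at zero momentum with density of order $h^2$. The alternating potential $V$ scatters them to momentum $\pi$, which is detuned by an energy of order $h^2$. The resulting potential $h^{-2}r^{-2\alpha}$ has size $h^{4\alpha-2}$ at the typical spacing $r\sim h^{-2}$.

### D. Fisher zeros in the lower half-plane

**Proposition.** *Fix $C_0$. If $K$ is large and $h$ is small, then $f(\cdot,h)$ has no holomorphic continuation $F$ from $R\cap\{\beta\ge\theta|z|\}$ to $R$ with $\operatorname{Re}F\le C_0h^2\beta$.*

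*Proof.* Suppose that $F$ exists. Take $N$ large, and set $e_0=E_0^\flat/N=O(h^2)$ and $F_0=F+ie_0z$. Integrating the last bound of Lemma 2, used at radius $h$, gives

$$
f_N^\flat+ie_0z=\int e^{-i\zeta z}\,d\nu(\zeta),\qquad \|\nu\|\le Ch^2 .
$$

Here $\nu$ consists of an atom at zero and a part on discs with $E\ge3/2$.

For $\omega\in\{0,\pm2\varepsilon^\flat\}$, $\operatorname{Re}a\in[2T,3T]$, and $|\operatorname{Im}a|\le2$, let

$$
I(a,\omega)=\int_{7T/4-i}^{13T/4-i}k(z-a)\,e^{i\omega z}F_0(z)\,dz .
$$

Move the path down to the curve $\Gamma:\ \beta=2\theta(|t|+T)$. Harnack's inequality and the upper bound on $\operatorname{Re}F_0$ show that $|F_0|$ is polynomially bounded in $T$ on the two vertical sides. The remaining factor is at most $e^{-T/16+C\theta T}$, so the sides contribute $O(e^{-cT})$.

On $\Gamma$, Eq. (4) lets us replace $F$ by $f_N^\flat$ with the same accuracy. We may then extend the integral to all of $\Gamma$, since $|e^{-i\zeta z}|\le e^{\theta|z|}$ there and the Gaussian controls the tails. Thus

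$$
I(a,\omega)=\int e^{i(\omega-\zeta)a-T(\omega-\zeta)^2/4}\,d\nu(\zeta)+O(e^{-cT}).
$$

For $\theta\ll\delta^2$, discs with $|E-\omega|\ge\delta/2$ contribute $O(e^{-cT})$. Consequently,

$$
I(a,0)=O(h^2),\qquad I(a,-2\varepsilon^\flat)=O(e^{-cT}),
$$

$$
I(t_0,2\varepsilon^\flat)=\int k(t-t_0)\,b^\flat(t)\,dt+O(e^{-cT}).
$$

On the original path $\operatorname{Re}F_0\le Ch^2$. The first estimate, with $a=t_0-i$, therefore gives

$$
\int_{7T/4}^{13T/4}k(t-t_0)\,|\operatorname{Re}F_0(t-i)|\,dt\le Ch^2 .
$$

Now insert $F_0=2\operatorname{Re}F_0-\overline{F_0}$ into $I(t_0,2\varepsilon^\flat)$. The first term is $O(h^2)$, because $|k(t-i)|\le Ck(t)$. The second is $-e^{4\varepsilon^\flat}\,\overline{I(t_0-2i,-2\varepsilon^\flat)}$, which is exponentially small. The constants do not depend on $K$, so this contradicts Lemma 3. ∎

*Proof of (c).* For real $h$, the spectral theorem and Eq. (3) give

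$$
|G_N(t-i\beta,h)|\le G_N(-i\beta,h)\le e^{CNh^2\beta}\qquad\text{on }R .
$$

The subharmonic functions $N^{-1}\ln|G_N|$ are thus uniformly bounded above, and they converge on part of $R$. They are therefore precompact in $L^1_{\rm loc}(R)$ [14].

If the number of zeros were $o(N)$ along a subsequence, a limit would have zero Riesz measure and so be harmonic. It would be the real part of a continuation that the Proposition forbids. ∎

### E. From complex to real times

It remains to exclude the possibility that these zeros avoid the real axis and enter from later times or stronger fields. We use complex curves whose boundaries lie entirely in the weak-field region or in $\mathcal Z$.

Let $D$ be the lower half-disc with diameter $[T,4T]$. For real $\lambda,\mu$, put

$$
h_{\lambda\mu}(z)=(\lambda+\mu z/T)P(z),\qquad P(z)=(z-T)(4T-z)/T^2 .
$$

For each $z\in R$, the equation $h_{\lambda\mu}(z)=h$ has a unique real solution $(\lambda(z),\mu(z))$. Explicitly,

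$$
\mu(z)=\tfrac13hT^2\big(|4T-z|^{-2}-|z-T|^{-2}\big),\qquad \lambda(z)=h\operatorname{Re}\frac1{P(z)}-\frac{\mu(z)t}{T}.
$$

This solution is smooth and lies in a square $Q=\{|\lambda|,|\mu|<C_1h\}$, with $C_1$ an absolute constant. On the diameter, $h_{\lambda\mu}$ is real and $|h_{\lambda\mu}|\le12C_1h$. We take $12C_1h$ as the upper field limit in Eq. (2), and recall that $G_N$ is even in the field.

On the semicircle, $|P|=3\beta/T$. By Eq. (4), the points $(z,h_{\lambda\mu}(z))$ then lie in $\mathcal Z$, even for complex $|\lambda|,|\mu|\le2C_1h$. There they satisfy

$$
|f(z,h_{\lambda\mu}(z))|\le C_0h^2\beta, \tag{7}
$$

with $C_0$ depending only on $\alpha$. The points of $D$ with $\beta\ge\theta|z|$ also map into $\mathcal Z$. For sufficiently small $(\lambda,\mu)$, all of $\overline D$ does.

*Proof of (b).* Suppose that $G_N$ has no zero in the region (2). Then $G_N(z,h_{\lambda\mu}(z))$ has no zero on $\partial D$ for any $(\lambda,\mu)\in Q$. It equals one when $\lambda=\mu=0$, so by the argument principle it has no zero in $D$. Taking $(\lambda,\mu)=(\lambda(z),\mu(z))$ shows that $G_N(\cdot,h)$ has no zero in $R$. For large $N$ this contradicts (c). ∎

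*Proof of (a).* Suppose that the region (2) contains no transition point. Then $r=\lim r_N$ is nonnegative and real analytic near $[T,4T]\times[-12C_1h,12C_1h]$. For very small fields it equals $-2\operatorname{Re}f$.

Let $F(z;\lambda,\mu)$ be the holomorphic function on $D$ whose real part has the boundary values

- $-r(t,h_{\lambda\mu}(t))/2$ on the diameter;
- $\operatorname{Re}f(z,h_{\lambda\mu}(z))$ on the semicircle.

Fix its imaginary part by matching $f(z,h_{\lambda\mu}(z))$ at $z=(5/2-i)T$. These data are real analytic in $(\lambda,\mu)\in Q$, uniformly on $\partial D$. By the Schwarz integral formula, so is $F$.

For very small $(\lambda,\mu)$ we have $F=f(z,h_{\lambda\mu}(z))$ on all of $D$. The identity theorem extends two consequences to all of $Q$:

$$
\partial_\mu F=(z/T)\,\partial_\lambda F\quad\text{on }D,\qquad F=f(z,h_{\lambda\mu}(z))\quad\text{for }\beta\ge\theta|z| .
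$$

Since $\lambda(z)+\mu(z)z/T=h/P(z)$ is holomorphic, $\bar\partial\lambda+(z/T)\bar\partial\mu=0$. The first identity therefore makes $F(z;\lambda(z),\mu(z))$ holomorphic on $R$. By the second, it continues $f(\cdot,h)$.

Finally, $r\ge0$, Eq. (7), and the maximum principle give $\operatorname{Re}F\le C_0h^2\beta$. This contradicts the Proposition. ∎

## IV. Experimental considerations

The theorem is compatible with the simulations of Ref. [5]. Their weakest displayed quench at $\alpha=1.6$ has $h\approx0.1$ in our units, so $h^{-4.4}$ is of order $10^4$. Trapped-ion measurements of return rates cover a few coupling times [15].

This comparison is only indicative. We have not estimated the constants or the range of fields in which the asymptotics apply, and the first transition may precede our bound.

## V. Conclusions and outlook

For $3/2<\alpha<2$, the AF chain has infinitely many transition points, at times tending to infinity and fields tending to zero. This answers the question left open in Ref. [5] for that range of exponents. The return rate involves only the initial Néel state, so the singularities are not crossings between the rates of the two Néel states.

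The result has three limits.

- It proves nonanalyticity in the $(t,h)$ plane. It does not determine the shape of the singularity along a line of fixed field.
- We use "anomalous" for transitions after weak quenches inside the ordered phase. We have not controlled the order parameter up to time $T$.
- The proof uses $\alpha>3/2$ in Eq. (4) and Lemma 1, and $\alpha<2$ in Appendix D. Other exponents, including $\alpha=2$, remain open.

## Appendix A: Domain-wall energies

Write $r^{-\alpha}=\int_0^1s^r\,d\mu(s)$ with $d\mu=(\ln\frac1s)^{\alpha-1}ds/(s\Gamma(\alpha))$, and define

$$
\kappa(r)=\int_0^1\frac{2s^{|r|+1}}{(1+s)^2}\,d\mu(s).
$$

Then $\kappa(r-1)+2\kappa(r)+\kappa(r+1)=2|r|^{-\alpha}$ for $r\ne0$. In terms of the wall charges $q_j=(\sigma^z_j+\sigma^z_{j+1})/2$, it follows that

$$
E=\sum_{j,l}\kappa(j-l)\,q_jq_l ,
$$

with $\kappa$ periodized on the ring. The Fourier transform of $\kappa$ is at least

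$$
\int\frac{2s(1-s)}{(1+s)^3}\,d\mu=2\eta(\alpha-2).
$$

The measure $s\,d\mu$ is the law of $e^{-X}$, where $X$ is Gamma distributed with shape $\alpha$. Both $\eta(\alpha)$ and $\eta(\alpha-2)$ are averages of decreasing functions of $s$, so both increase with $\alpha$. The values $\eta(3/2)>0.765$ and $\eta(-1/2)>0.38$ give $E\ge0.76|\partial Y|$.

As $N\to\infty$, the limit points of bounded energies are described by $m$ walls with gaps $d_i\in\{1,2,\dots,\infty\}$. Put $y_i=-(-s)^{d_i}\in[-s^2,s]$ and $\eta=\eta(\alpha)$. Then

$$
E=\int\frac{2s}{(1+s)^2}\Big(m+2\sum_{i\le j}y_i\cdots y_j\Big)d\mu .
$$

For $m=2$, we get $8\eta-4\le E\le4\eta$. The upper value is isolated and is attained only by a single flip.

For $m=4$, half the bracket is $2+y_1+y_3+y_2(1+y_1)(1+y_3)$. This increases with $y_2$, so we set $y_2=-s^2$. Comparing the four corners in $(y_1,y_3)$ shows that the minimum is at $y_1=y_3=-s^2$. Since $s(1-s)^2\le4/27$,

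$$
E\ge16\eta-8-4\int s^3(1-s)^2d\mu\ge16\eta-8-\tfrac{16}{27}2^{-\alpha}>4.02 .
$$

For $m\ge6$, we have $E>4.5$.

Thus both a configuration with at least four walls and a sum of two excitations have energy above $4.02>\Delta$. This proves property 1.

Now consider a sum with $k\ge2$. If $k\ge3$, or if one term has at least four walls, the sum exceeds $4.02+8\eta-4=2\Delta+0.02$ in the limit. Two terms with two walls each approach $2\Delta$ only if both are single flips. This proves property 2.

In any bounded interval, the limiting sums form a countable compact set. We can therefore choose an arbitrarily small $\delta$ for which the four window edges avoid it. This proves property 3. ∎

## Appendix B: Expansion of the evolved state

Put $\tilde J_{jl}=(-1)^{j-l}J(j-l)$, and let $X_{jl}$ reverse $\sigma_j$ and $\sigma_l$. Then $H_0=\sum_{j<l}\tilde J_{jl}(X_{jl}-1)$.

Say that $Y$ *separates* $j,l$ if it contains exactly one of them. Let $A_{jl}$ be the sum of $g_Y\sigma_Y$ over such $Y$. The Schrödinger equation becomes

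$$
(i\partial_z-H_0)g=-h\sum_j\sigma_j+\sum_{j<l}\tilde J_{jl}\big(e^{-2A_{jl}}-1+2A_{jl}\big).
$$

At order $h^n$, only $|Y|\le n$ occurs. A dot will denote $h\partial_h$, so that

$$
(i\partial_z-H_0)\dot g=-h\sum_j\sigma_j+2\sum_{j<l}\tilde J_{jl}\big(1-e^{-2A_{jl}}\big)\dot A_{jl}. \tag{B1}
$$

**Inversion.** With zero initial data, $(i\partial_z-E)^{-1}$ maps $e^{-i\zeta z}$ to $(e^{-i\zeta z}-e^{-iEz})/(\zeta-E)$. Put $\varrho=\theta(E+n/T)$. If $|\zeta-E|\ge\varrho/2$, this function has norm at most $4/\varrho$. Otherwise it equals

$$
\frac1{2\pi i}\oint_{|\zeta'-E|=\varrho}\frac{e^{-i\zeta'z}\,d\zeta'}{(\zeta'-\zeta)(\zeta'-E)},
$$

which has norm at most $2/\varrho$.

**Geometry.** Put $\Lambda=T^{2-\alpha}$. At distance $r$, the set $Y$ separates at most $\min(r|\partial Y|,2|Y|)$ pairs. Hence

$$
\sum_{j<l\ \text{separated}}J(j-l)\le C\Lambda\big(E(Y)+|Y|/T\big).
$$

An alternating sum of $J$ over an interval is bounded by the sum of its two end terms. Hence also

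$$
\sum_j\Big|\sum_{l:\ j,l\ \text{separated}}\tilde J_{jl}\Big|\le C|\partial Y| .
$$

**Recursion.** Define

$$
y=\frac1N\sum_{n\ge2}\sum_{Y\ne\emptyset}x^n\big(E(Y)+n/T\big)\,\|\dot g_{Y,n}\|_n .
$$

Here $E(Y)+n/T\ge1$, and the factor $n$ in $\dot g$ dominates $|Y|$. Translation invariance therefore gives

$$
2(1-e^{-2A_{jl}})=4hg_1(\sigma_j+\sigma_l)+B_{jl},
$$

where the summed coefficient norms of $B_{jl}$ are at most $C(x^2+y)$ when $x,y\le1$.

In Eq. (B1), apply the second geometric bound to the explicit term and the first to $B_{jl}$. This yields

$$
y\le\frac C\theta\Big[x(x+y)+(x^2+y)(x+\Lambda y)\Big].
$$

Each order depends only on lower ones. Induction on the partial sums then gives $y\le Cx^2/\theta$ for $x\le c\theta\Lambda^{-1/2}$. Since $|Y|\le n$, reducing $x$ by a constant factor absorbs the weight $e^{3|Y|}$. This proves the first two bounds of Lemma 2.

We use the following standard cluster expansion [11].

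> There is $c_0>0$ such that, if $u=\sum_{Y\ne\emptyset}u_Y\sigma_Y$ satisfies $\max_j\sum_{Y\ni j}e^{2|Y|}|u_Y|\le c_0$, then the Taylor series of $\ln\mathbb E\,e^u$ in the $u_Y$ converges absolutely, with sum of moduli at most $N$.

Absolute convergence allows coefficients in a commutative Banach algebra. Now

$$
\partial_zf_N=ih\,\mathbb E[\sigma_0e^g]/\mathbb E[e^g],
$$

and the ratio vanishes at $g=0$. Cauchy's estimate gives the third bound. ∎

The same estimate bounds the majorant of the covariance of translation-invariant functions $a,a'$, with weight $e^{2g_*}$, by

$$
CN|a|_*|a'|_*,\qquad |a|_*=N^{-1}\sum_{Y\neq\emptyset}e^{3|Y|}|a_Y| . \tag{B2}
$$

## Appendix C: Effective two-flip Hamiltonian

Fix an order $p$. All identities in this appendix hold modulo $h^{p+1}$.

Let $B_{Y'Y}$ act as $|Y'\rangle\langle Y|$ on the sites of $Y\cup Y'$, and as the identity elsewhere. Consider the class of real, translation-invariant sums $\sum c(Y',Y)B_{Y'Y}$ with bounded $|Y\cup Y'|$ and

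$$
\sum_{Y\cup Y'\ni j,l}|c(Y',Y)|\le C\langle j-l\rangle^{-\alpha}.
$$

This class contains $H_0$ and the field term. It is closed under commutators, because $\langle r\rangle^{-\alpha}$ dominates its own convolution up to a constant.

Call $Y$ a *window state* if $|E(Y)-2\Delta|<\delta$. By Lemma 1(2), a window state with boundedly many flips is either a pair with separation above a constant $R_0$, or a translate of one of finitely many other shapes.

**Construction.** Conjugation by $e^{h^nS}$ adds $[H_0,S]$ to the term of order $n$. The commutator $[H_0,B_{Y'Y}]$ equals $(E(Y')-E(Y))B_{Y'Y}$ plus terms $B_{Y'\cup j,Y\cup j}$. At each order we build $S$ from multiples of $B_{Y'Y}-B_{YY'}$, canceling in turn:

1. the coefficients with $Y=\emptyset\ne Y'$;
2. the coefficients with $|Y|=1<|Y'|$;
3. the matrix elements from window states $Y$ with at most $p+2$ flips to nonwindow states $Y'$, in order of increasing $|Y\cap Y'|$.

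Lemma 1 bounds all denominators away from zero, and no step undoes an earlier one.

The generator stays in the class. This is immediate in steps 1 and 2. In step 3, the matrix element is $\sum_{X\subset Y\cap Y'}c(Y'\setminus X,Y\setminus X)$. If $Y$ is one of the finitely many shapes, every contributing term overlaps $Y$. If $Y=\{j,l\}$, the only terms with $X\ne\emptyset$ are hops of one flip to within $R_0$ of the other. These have size $O(\langle j-l\rangle^{-\alpha})$.

We obtain a unitary $U$ with $U\psi=\Omega$. Since a term of order $n$ changes at most $n$ spins, $U$ maps window pairs into the range of $P_2$.

**One flip.** A flip hops with amplitude $\tau_d=\tau_{-d}$ over a distance $d$. This amplitude is even in $h$ by flip parity, and

$$
\tau_d=h^2\Theta(0,V(d))+O(h^4\langle d\rangle^{-\alpha}),\qquad \Theta(a,y)=\frac1{\Delta+a}-\frac1{\Delta+a+y}. \tag{C1}
$$

**Two flips.** Identify an even function $\chi$, supported on $|r|>1/h$, with the state $\sum_{j<l}\chi(j-l)|\{j,l\}\rangle$. For $L'=U^\dagger LU$,

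$$
L'\chi=V\chi+\mathcal T\chi+W\chi,\qquad (\mathcal T\chi)(r)=2\sum_d\tau_d[\chi(r+d)-\chi(r)] .
$$

The output of $W$ may include the other window shapes. Its column at separation $r$ has $\ell^1$ norm $O(h^2\langle r\rangle^{-\alpha})$. The part of order three and higher has norm $O(h^3\langle r\rangle^{-\alpha})$.

At second order, the only off-diagonal process within the window is $\{j,l\}\to\{j,l'\}$, through $\{j\}$ or $\{j,l,l'\}$. Its amplitude is

$$
\tfrac{h^2}2\big[\Theta(V(j-l),V(l-l'))+\Theta(V(j-l'),V(l-l'))\big]. \tag{C2}
$$

**Initial state.** The commutator expansion gives

$$
U^\dagger\psi/\langle\psi|U^\dagger\psi\rangle=\exp\Big(\sum_Y\gamma_YB_{Y\emptyset}\Big)\psi ,
$$

with $\sum_{Y\ni0,\,|Y|=n}|\gamma_Y|=O(h^n)$ and $\gamma_{\{0\}}^2=h^2/\Delta^2+O(h^4)$. So $U^\dagger\psi_2$ has amplitude $\gamma_{\{0\}}^2+\gamma_{\{j,l\}}$ on window pairs, and $O(h^3)$ on the other shapes. Therefore

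$$
m:=\frac1N\langle L'\chi|U^\dagger\psi_2\rangle=\frac{\gamma_{\{0\}}^2}{2}\sum_r(L'\chi)(r)+O(h^2\|L'\chi\|). \tag{C3}
$$

Here and below, norms of $\chi$ and $L'\chi$ are $\ell^2$ norms over configurations modulo translations.

## Appendix D: Proof of Lemma 3

Suppose that the supremum in Lemma 3 is at most $C_2h^2$.

### 1. A test inequality

Let $v(t)\ge0$ be the variance per site of $w^\flat(t)$ with the positive weight $e^{2g_*^\flat}$. By Eqs. (5), (6), and (B2),

$$
v(t)=2\operatorname{Re}[b^\flat(0)-b^\flat(t)]+O(e^{-T})\qquad(|t|\le4T).
$$

We also have $|b^\flat(t)|\le Ch^2e^{C\theta|t|}$. Average the hypothesis over $t_0$ and discard the Gaussian tails. This gives

$$
\int_{2T}^{3T}v(t)\,dt\le CTh^2 . \tag{D1}
$$

Take a real $\chi$ as in Appendix C with $\|\chi\|_1\le h^{-3}$, and treat its values as constants in all formal series. Expanding the conjugations by $U$ and $e^{g_*}$ gives, modulo $h^{p+1}$,

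$$
U\chi=\Psi:=\Omega(\tilde\chi-\langle\tilde\chi\rangle).
$$

Here $\tilde\chi$ is translation invariant, of bounded degree in $h$ and $\sigma$, and $|\tilde\chi|_*\le C_p\|\chi\|_1$.

The vector $L\Psi$ has the same form, with $\tilde\chi$ replaced by

$$
\sum_{j<l}\tilde J_{jl}\,e^{-2A^*_{jl}}(X_{jl}-1)\tilde\chi-2\varepsilon\tilde\chi ,
$$

where $A^*$ is built from $g_*$. By Lemma 2 its majorant obeys the same bound.

Thus every scalar product in the identity

$$
\langle\Psi|L\psi_2\rangle=i\partial_t\langle\Psi|\xi(t)\rangle-\langle L\Psi|\xi(t)\rangle
$$

is given by a covariance or its time derivative. Apply $\flat$, and average against a smooth bump on $[2T,3T]$. Integrate the derivative by parts, then use Cauchy–Schwarz and Eq. (D1).

By Eq. (B2), the series $\|\Psi\|^2/N$, $\|L\Psi\|^2/N$, and $\langle\Psi|L\psi_2\rangle/N$ have majorants $O(h^{-6})$ at radius $x$. By Eq. (4), we can fix $p$ so that their terms beyond order $p$ are $O(h^{20})$. We obtain

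$$
|m|\le Ch\big(\|L'\chi\|+\|\chi\|/T\big)+O(h^{10}), \tag{D2}
$$

with $C$ independent of $K$.

### 2. The test function

Let $\hat{\mathcal T}(q)$ be the symbol of $\mathcal T$, and put $\tau=\hat{\mathcal T}(\pi)$. By Eq. (C1), the leading term of $\tau$ is a negative constant times

$$
h^2\Big[\frac1{4-\Delta}-\sum_{d=3,5,\dots}\frac{d^{-\alpha}}{\Delta-4d^{-\alpha}}\Big].
$$

The first term exceeds $1$ and the sum is below $0.7/2.2$. Hence $|\tau|\asymp h^2$.

Moreover, $\Theta(0,V(d))=V(d)/\Delta^2+O(\langle d\rangle^{-2\alpha})$ with $2\alpha>3$, and the Fourier transform of $V$ is smooth and even near zero. Therefore

$$
|\hat{\mathcal T}(q)|\le C(h^2q^2+h^4|q|^{\alpha-1}),\qquad |\hat{\mathcal T}(\pi+q)-\tau|\le Ch^2|q|^{\alpha-1}. \tag{D3}
$$

Put $\ell=Mh^{-2}$ and $u=h^{-1}\ell^{1-2\alpha}$. Below, $o(\cdot)$ refers to $h\to0$ at fixed $M$, and constants do not depend on $M$. Choose a smooth, nonzero $\Phi\ge0$ supported in $[1,2]$, and set

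$$
\phi(r)=\Phi(|r|/\ell),\qquad \phi_1=-V\phi/\tau,\qquad \rho=(\mathcal T-\tau)\phi_1 .
$$

Split $\rho=\rho_<+\rho_>$ according to whether $|r|\le1/h$ or $|r|>1/h$. Define

$$
\phi_2=-\rho_>/\tau,\qquad \chi=\phi+\phi_1+\phi_2 .
$$

Then $\|\chi\|\le C\ell^{1/2}$, $\|\chi\|_1\le C\ell$, and

$$
(V+\mathcal T)\chi=V\phi_1+\mathcal T\phi+V\phi_2+\rho_<+(\mathcal T-\tau)(\rho_<-\rho)/\tau .
$$

The function $(-1)^r\phi_1$ is smooth on the scale $\ell$, and $|\tau_d|\le Ch^2\langle d\rangle^{-\alpha}$. Hence $\|\rho\|_\infty\le C\ell^{1-2\alpha}=Chu$.

Equation (D3), the column bounds on $W$, and $3/2<\alpha<2$ now give

$$
\begin{aligned}
\|V\phi_1\|&\le Ch^{-2}\ell^{1/2-2\alpha}=CM^{-1/2}u,\\
\|\mathcal T\phi\|&\le C(h^2\ell^{-3/2}+h^4\ell^{3/2-\alpha})=o(u),\\
\|V\phi_2\|&\le Ch^{\alpha-3/2}u=o(u),\\
\|\rho_<\|+\|(\mathcal T-\tau)\rho_</\tau\|&\le Ch^{1/2}u=o(u),\\
\|(\mathcal T-\tau)\rho/\tau\|&\le C\ell^{5/2-3\alpha}=o(u),\\
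\|W(\phi_1+\phi_2)\|&\le C\ell^{1-2\alpha}=o(u).
\end{aligned}
$$

It remains to bound $W\phi$. The orders three and higher contribute $O(h^3\ell^{1-\alpha})$, and the second-order diagonal contributes $O(h^2\ell^{1/2-\alpha})$.

By Eq. (C2), the second-order off-diagonal output at $|r'|>R_0$ is

$$
h^2\sum_r\big[\Theta(V(r),y)+\Theta(V(r'),y)-2\Theta(0,y)\big]\phi(r),\qquad y=V(r-r').
$$

At $|r'|\le R_0$, only the last term is present. For $|a|\le\delta$ we have

$$
\Theta(a,y)-\Theta(0,y)=y\big[(\Delta+a)^{-2}-\Delta^{-2}\big]+O(|a|y^2).
$$

The difference with $a=V(r)$ is bounded by $C\ell^{-\alpha}|y|$. So is the one with $a=V(r')$ when $|r'|\ge\ell/2$. Young's inequality bounds their contribution by $Ch^2\ell^{1/2-\alpha}$.

For $|r'|<\ell/2$, alternation gives $\sum_ry\,\phi(r)=O(\ell^{-\alpha})$, while $\sum_ry^2\phi(r)=O(\ell^{1-2\alpha})$. The remaining output is thus $O(h^2\ell^{-\alpha}\langle r'\rangle^{-\alpha})$. Altogether $\|W\phi\|=o(u)$, and

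$$
\|L'\chi\|\le CM^{-1/2}u+o(u). \tag{D4}
$$

### 3. The contradiction

In Eq. (C3), the term $\mathcal T\chi$ sums to zero. The main contribution is

$$
\Big|\sum_rV\phi_1\Big|=\frac1{|\tau|}\sum_rV^2\phi\ge\frac{cu}h .
$$

The others are

$$
\sum_rV\phi=O(\ell^{-\alpha}),\qquad \sum_rV\phi_2=O(h^{\alpha-2}u),\qquad \sum_rW\chi=O(h^2\ell^{1-\alpha}),
$$

and each is $o(u/h)$. Hence $|m|\ge chu$.

Insert this and Eq. (D4) into Eq. (D2). Since $\ell^{1/2}/T=uM^{2\alpha-1/2}/K$, we find

$$
c\le C\big(M^{-1/2}+M^{2\alpha-1/2}/K\big)+o(1).
$$

Choosing first $M$ large, then $K$ large, and then $h$ small gives a contradiction. ∎
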